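# Analysis of Two-Way Quicksort with Equal Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classic implementation of Quicksort stops both scanning pointers on keys equal to the pivot. This spreads duplicates over both subproblems and prevents quadratic behavior, but it also makes the algorithm hard to analyze. Sedgewick gave upper and lower bounds in 1977, and later precise results concern three-way partitioning instead.

We determine the cost of the classic method for arbitrary multiplicities. If the key frequencies have entropy $\mathcal H$, it makes $n\lg n+(2\ln2-1)\,n\mathcal H+O(n)$ expected comparisons with random pivots, on every input and with an absolute error constant. We extend the formula to pivot sampling and show that no other way of dividing the equal keys between two subproblems saves more than $O(n)$ comparisons. For randomly ordered inputs with $o(n)$ distinct values, we identify the linear term, which contains a periodic function with jumps. We also count swaps and branch misses.

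## 1 Introduction

Quicksort [Ho62] splits an array around a *pivot* and sorts the two parts recursively. Its analysis usually assumes distinct keys, yet many inputs contain long runs of duplicates once sorted. An implementation must therefore decide what happens to the keys equal to the pivot.

The standard answer goes back to Singleton [Si69]: both scanning pointers *stop* on such keys, and the keys are swapped. Two extreme cases are classical. The method needs about $2n\ln n$ comparisons on distinct keys, and about $n\lg n$ on identical keys, because it then splits every subarray in the middle.

Sedgewick [Se77a] studied the cases in between. He derived upper and lower bounds and concluded that stopping is the best of three proposed strategies. His exact formula for arbitrary multisets applies to *fat-pivot* (three-way) partitioning, which removes all copies of the pivot at once. Sedgewick and Bentley [SB02] bounded that formula in terms of the entropy. Wild [Wi18] found the leading term of fat-pivot Quicksort with pivot sampling when every value has $\Omega(n^\varepsilon)$ copies. To our knowledge, even the leading term of the stopping method has remained open for general multiplicities.

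The obstacle is that a value does not disappear when it serves as pivot. Its copies go to both sides, in proportions that depend on the other keys and on their order. They may then become pivots again.

In this paper we settle the problem. The leading terms hold for all multiplicities and all input orders. Our lower bound confirms Sedgewick's recommendation against *every* rule for dividing the equal keys.

As in Wild [Wi18], we guess the cost in terms of the entropy and check the guess against one partitioning step. As in Martínez, Nebel and Wild [MNW15], we condition on a beta-distributed pivot quantile, which makes the other keys fall on either side independently. Two further ingredients are needed. A charging lemma shows that all disturbances caused by a value cost only a constant per copy of that value. A stability estimate for a continuous version of the algorithm then gives the linear term.

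## 2 Two-Way Quicksort

### 2.1 Pivot Sampling

Fix integers $t_1,t_2\ge0$ and $w\ge k:=t_1+t_2+1$. Subarrays with at most $w$ keys are sorted by Insertionsort.

In a larger subarray, we draw $k$ distinct positions uniformly at random and in random order. A fixed deterministic procedure finds the $(t_1+1)$st smallest of the sampled keys without moving them. This key is the pivot $V$, and we swap it to the front. The case $k=1$ is Quicksort without sampling.

### 2.2 Stopping on Equal Keys

The subarray is partitioned as follows, and the two returned parts are sorted recursively.

```
Algorithm 1: Partition A[0..m−1], where A[0] = V and A[m] ≥ V is a sentinel
1  i ← 0;  j ← m
2  loop
3      do i ← i+1 while A[i] < V
4      do j ← j−1 while A[j] > V
5      if i ≥ j then exit loop
6      swap A[i] and A[j]
7  if i = j then  i ← i+1;  j ← j−1      // the middle key equals V
8  swap A[0] and A[j]
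9  return A[0..j−1] and A[i..m−1]
```

### 2.3 Other Two-Way Rules

A *two-way rule* is any procedure that makes at least $m-2$ comparisons on a subarray of size $m$ and does the following. It retires one or two copies of $V$. It divides the other keys into a left part with keys $\le V$ and a right part with keys $\ge V$.

The division of the copies and the order within the parts may depend on the entire input and history. Pivots are still chosen as in Section 2.1. Algorithm 1 is a two-way rule, as are Lomuto's method and the usual variants that scan over equal keys.

## 3 Notation and Preliminaries

The input has $n$ keys with $u$ distinct values. Its *profile* is $\mathbf x=(x_1,\dots,x_u)$, where $x_v$ is the multiplicity of the $v$th smallest value. We put $\mathbf q=\mathbf x/n$ and $\mathcal H=\mathcal H(\mathbf q)=\sum_vq_v\lg(1/q_v)$, with $\lg=\log_2$. The input is in *random order* if all its arrangements are equally likely.

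Constants in $O$-terms, and the generic constant $K$, depend only on the parameters and procedures of Section 2.1. They never depend on $u$ or $\mathbf x$.

A subarray has a profile $\mathbf y$ and size $m=|\mathbf y|=\sum_vy_v$. It is *mixed* if it contains at least two values, and *pure* otherwise. We write $a$, $e$ and $b$ for the numbers of its keys that are smaller than, equal to and larger than $V$. Its two parts have sizes $L$ and $R$, and
$$g:=m-\max(L,R).$$

Let $\ell(z)=z\lg z$, and let $h$ be the binary entropy function. We use three elementary facts:
$$\ell(z+z')-\ell(z)-\ell(z')=(z+z')\,h\Big(\frac z{z+z'}\Big),\tag{1}$$
$$|h(p)-h(p')|\le h(|p-p'|)\le2\sqrt{|p-p'|},\tag{2}$$
$$0\le\ell(z)-\ell(z')\le2\lg(3z)\le4z.\tag{3}$$
Here (3) holds for integers $z\ge1$ and $z'\ge0$ with $0\le z-z'\le2$.

Number the keys of a subarray in sorted order, breaking ties arbitrarily, and let $r$ be the $(t_1+1)$st smallest number in the sample. Then $a<r\le a+e$. By attaching independent uniform tags to the keys, we can couple $r$ with $U\sim\mathrm{Beta}(t_1+1,t_2+1)$ so that, given $U$, we have $r=t_1+1+\mathrm{Bin}(m-k,U)$. Define $\alpha>1$ and $\mu>0$ by
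$$\frac1\alpha=\mathbb E\,h(U)=\frac1{\ln2}\sum_{l=1}^2\frac{t_l+1}{k+1}\,(H_{k+1}-H_{t_l+1}),\qquad
\mu=\mathbb E[U(1-U)]=\frac{(t_1+1)(t_2+1)}{(k+1)(k+2)},$$
where $H_j$ is the $j$th harmonic number. For $k=1$ we have $\alpha=2\ln2$. Moreover,
$$\mathbb E|r-mU|\le\sqrt m+k,\qquad \mathbb P(V=v)\le \frac{k\,y_v}m,\qquad \mathbb E\min(r,m+1-r)\ge\mu m.\tag{4}$$
The first bound follows from the binomial variance, and the second is a union bound over the sample. The third follows from the Vandermonde sum $\mathbb E[r(m+1-r)]=\mu(m+1)(m+2)$.

## 4 Recursion Trees with Equal Keys

We cut off the recursion tree at subarrays that are pure or have size at most $w$. These are the *leaves*. All other nodes are *inner* nodes. There are at most $n$ of them, and all are mixed.

The next lemma is deterministic. It applies to any binary tree of nonnegative *real* profiles with root $\mathbf x$ in which every inner node $\mathbf y$ is mixed and has children of the form
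$$(y_1,\dots,y_{V-1},e_L,0,\dots,0)\quad\text{and}\quad(0,\dots,0,e_R,y_{V+1},\dots,y_u),\qquad e_L+e_R\le y_V.$$

**Lemma 4.1 (Charging).** *For $0<\beta<\sigma\le1+\beta$,*
$$\sum_{\text{inner nodes}}\frac gm\cdot m^{-\beta}\sum_vy_v^\sigma\;\le\;2\Big(\frac1\beta+\frac1{\sigma-\beta}\Big)\sum_vx_v^{\sigma-\beta}.$$

*Proof.* Fix $v$. Call a node *low* if it contains $v$ and a smaller value, and *high* if it contains $v$ and a larger value. Every mixed node containing $v$ is low or high.

The parent of a low node is low. Two siblings cannot both be low: if the left one contains $v$, then the right one contains no value below $v$. So the low nodes form a path from the root, and by symmetry so do the high nodes.

The function $\psi(s)=\min(s,x_v)^\sigma s^{-1-\beta}$ is nonincreasing. As $y_v\le\min(m,x_v)$, the contribution of $v$ at a node is at most
$$g\,\psi(m)\le\int_{m-g}^m\psi(s)\,ds.$$
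Both children have size at most $m-g$, so these intervals of integration do not overlap along a path. Each of the two paths therefore contributes at most
$$\int_0^\infty\psi(s)\,ds=\Big(\frac1\beta+\frac1{\sigma-\beta}\Big)x_v^{\sigma-\beta}.\qquad\square$$

We will measure errors by the weight
$$\varphi(\mathbf y)=m\sum_v(y_v/m)^{5/4}\le m.$$
For integer profiles, $\varphi\ge m^{3/4}$. Lemma 4.1 with $(\sigma,\beta)=(\frac54,\frac14)$ gives
$$\sum_{\text{inner}}\frac gm\,\varphi\le10n.\tag{5}$$

Call a random tree *balanced* if $\mathbb E[g\mid\text{past}]\ge\mu m/2$ at every inner node. For balanced trees and fixed $\beta\in(0,1)$, we obtain
$$\mathbb E\sum_{\text{inner}}\varphi=O(n),\qquad \mathbb E\sum_{\text{inner}}m^{1-\beta}=O(n^{1-\beta}u^\beta).\tag{6}$$
The second bound uses Lemma 4.1 with $\sigma=1$, together with $\sum_vx_v^{1-\beta}\le n^{1-\beta}u^\beta$.

## 5 The Cost of Sorting

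### 5.1 Where the Pointers Meet

Let $J$ be the value of $j$ when Algorithm 1 leaves its loop. Let $\chi=1$ if $i=j$ at that moment, and $\chi=0$ otherwise. Let $N(s)$ be the number of copies of $V$ at positions $1,\dots,s$ before the loop starts.

**Lemma 5.1 (Meeting point).** *Algorithm 1 makes $m+1-\chi$ comparisons and returns parts of sizes $L=J-\chi$ and $R=m-1-J$. Moreover,*
$$J+N(J)=a+e-1+\chi,\tag{7}$$
*and $g\ge\frac12\min(a+e,b+e)$. Its recursion tree is balanced on every input.*

*Proof.* Position $i-1$ holds a key $\le V$, so $j$ never passes it. At the exit we thus have $i=J+1-\chi$, and position $J$ holds a copy of $V$ if $\chi=1$. The number of comparisons is $i+(m-J)$, and the sizes follow from lines 7–9.

The swaps pair off the keys $\ge V$ originally at positions $1,\dots,J-\chi$ with the keys $\le V$ originally at positions $J+1,\dots,m-1$. Hence
$$\#\{\text{keys}\ge V\text{ in }1..J\}-\chi=a+e-1-\#\{\text{keys}\le V\text{ in }1..J\}.$$
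The two counts add up to $J+N(J)$, which proves (7).

From $N(J)\le J$ we get $J+1\ge(a+e)/2$. From $e-1-N(J)\le R$ we get $R+1\ge(b+e)/2$. Since $g=\min(J+1,R+1+\chi)$, the bound on $g$ follows. Finally, $\min(a+e,b+e)\ge\min(r,m+1-r)$, so (4) shows that the tree is balanced. $\square$

In random order we expect $N(s)\approx se/m$. Equation (7) then suggests $J\approx\lambda m$, where
$$\lambda:=\frac{a+e}{m+e}.\tag{8}$$

**Lemma 5.2 (Random order).** *If a subarray is in random order, then its two parts are independent and in random order, given their profiles. Furthermore,* $\mathbb E\big[\,|J-\lambda m|\,\big|\,V\big]=O(\sqrt m)$.

The proof is in Appendix A. By the first statement, the results below for random order and $k=1$ also hold if the first key of each subarray is the pivot.

### 5.2 Pure Subarrays

Let $T(m)$ be the number of comparisons needed for $m$ equal keys, and let $c_0$ be the cost of selecting the pivot from $k$ equal keys. Lemma 5.1 gives
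$$T(m)=c_0+2\lfloor(m+1)/2\rfloor+2\,T(\lfloor(m-1)/2\rfloor)\qquad(m>w).$$
We solve this by extending it to real arguments, in the manner of [HJT17].

For $z\ge1$ let $\pi(z)=T(\lfloor z\rfloor-1)/z-\lg z$. The recurrence gives $\pi(z)-\pi(z/2)=O(1/z)$ for $z\ge w+2$. Hence
$$P(\theta):=\lim_{j\to\infty}\pi(2^{\theta+j})$$
exists, is bounded, has period $1$, and satisfies $\pi(z)=P(\lg z)+O(1/z)$. Therefore, for $m\ge1$,
$$T(m)=\ell(m)+m\,P(\lg(m+1))+O(\lg(m+1)).\tag{9}$$

As a uniform limit of piecewise continuous functions, $P$ has at most countably many discontinuities. They do occur. For $k=w=1$ and $j\ge2$, induction gives
$$T(2^j-1)=(j-1)2^j,\qquad T(2^j-2)=(j-2)2^j+2.$$

To account for the jumps, put $\omega_\eta(\theta)=\sup_{|\theta'-\theta|\le\eta}|P(\theta')-P(\theta)|$ for $0<\eta\le1$. Then
$$\int_0^1\omega_\eta(\theta)\,d\theta=O(\sqrt\eta).\tag{10}$$
Indeed, on $[-1,2]$ the function $\theta\mapsto\pi(2^{\theta+j})$ is within $O(2^{-j})$ of $P$. It has $O(2^j)$ jumps and slope $O(j)$ between them. Choosing $j\ge1$ with $2^j=\Theta(\eta^{-1/2})$ gives (10).

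Under *any* two-way rule, a pure subarray costs at least $\ell(m)-O(m)$ comparisons. The first $d$ levels of its recursion dispose of at most $\max(2,w)\,2^d$ keys. Summing the sizes of the partitioned subarrays over the levels gives the bound.

### 5.3 The Entropy Balance of One Step

Our guess for the cost of a profile is
$$G(\mathbf y)=\ell(m)+(\alpha-1)\,m\,\mathcal H(\mathbf y/m)=\alpha\,\ell(m)-(\alpha-1)\sum_v\ell(y_v).$$
Let $\mathbf y^L,\mathbf y^R$ be the children of $\mathbf y$, containing $e_L$ and $e_R$ copies of $V$. The *defect* of the guess in this step is
$$D:=m+G(\mathbf y^L)+G(\mathbf y^R)-G(\mathbf y)=m-\alpha\Delta+(\alpha-1)\Delta',$$
where $\Delta=\ell(m)-\ell(L)-\ell(R)$ and $\Delta'=\ell(e)-\ell(e_L)-\ell(e_R)$.

**Lemma 5.3 (Defect).** *For every two-way rule, with expectations conditional on the past,*
$$0\le\mathbb E\Delta'\le K\varphi,\qquad|\mathbb ED|\le K\varphi,\qquad \mathbb ED\ge-K\,\frac{\mathbb Eg}m\,\varphi.$$

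*Proof.* By (4), both $\mathbb E e$ and $m\,\mathbb E\sqrt{e/m}$ are at most $k\varphi$. By (1) and (3), we have $0\le\Delta'\le5e$, which gives the first claim.

The same two facts give $\Delta=m\,h(L/m)+O(\log m)$. Both $L$ and $r$ lie in $[a,a+e]$, so (2) and (4) yield
$$\mathbb E|\Delta-m\,h(U)|\le2m\,\mathbb E\sqrt{e/m}+2m\sqrt{\mathbb E|r/m-U|}+O(\log m)=O(\varphi).$$
Since $\alpha\,\mathbb Eh(U)=1$, the second claim follows.

For the third claim, note that $\Delta\le m\,h(g/m)+4g\le6\sqrt{mg}$. If $\mathbb Eg\le m/(6\alpha)^2$, then $\mathbb ED\ge m-\alpha\,\mathbb E\Delta\ge0$. Otherwise the third claim follows from the second. $\square$

### 5.4 The Fluid Model

To reach the linear term, we treat (8) as exact. A *fluid step* acts on a real profile $\mathbf y\ne0$. It draws $V$ as the $(t_1+1)$st smallest of $k$ independent samples from $\mathbf y/m$. Equivalently, $V$ is the $U$-quantile of $\mathbf y/m$. The children receive
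$$e_L=(1-\lambda)e,\qquad e_R=\lambda e.$$
Their sizes are then $\lambda m$ and $(1-\lambda)m$. The leaves of the fluid tree are the pure profiles.

Since $a\le mU\le a+e$, we have
$$|\lambda-U|\le e/m,\qquad\lambda\ge U/2,\qquad1-\lambda\ge(1-U)/2.\tag{11}$$
In particular, the fluid tree is balanced.

We follow a tagged unit of mass, as is usual for fragmentation processes [Be06]. Start at $\mathbf Y_0=\mathbf q$. In step $i$, move to the left child with probability $\lambda_i$, and to the right child otherwise. Let $\tau$ be the first time at which $\mathbf Y_i$ is pure.

The mixed nodes lie on the $2u$ paths from the proof of Lemma 4.1. Along each path, the expected size shrinks by a factor of at most $1-\mu/2$ per step. Therefore
$$\mathbb P(\tau>i)\le2u\,(1-\mu/2)^i.\tag{12}$$
We can thus define
$$c(\mathbf q)=\mathbb E\sum_{i<\tau}\big(1-h(\lambda_i)\big),\qquad W=|\mathbf Y_\tau|.$$

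### 5.5 Results

Let $C$ be the total number of comparisons.

**Theorem 5.4 (Main Result).** *For every input, in any order, Quicksort with Algorithm 1 satisfies*
$$\mathbb E\,C=n\lg n+(\alpha-1)\,n\mathcal H+O(n).$$
*With any other two-way rule, $\mathbb E\,C\ge n\lg n+(\alpha-1)\,n\mathcal H-O(n)$.*

*Proof.* At a leaf, $G(\mathbf y)=\ell(m)+O(m)$. By Section 5.2, a leaf costs $G(\mathbf y)+O(m)$ under Algorithm 1, and at least $G(\mathbf y)-O(m)$ under any rule. An inner node costs $m+O(1)$ and at least $m-2$, respectively. Telescoping gives
$$C=G(\mathbf x)+\sum_{\text{inner}}D+O(n)$$
for Algorithm 1, and the corresponding lower bound for any rule.

For Algorithm 1, Lemma 5.3 and (6) give $\mathbb E\sum D=O(n)$. For any rule, the last bound of Lemma 5.3 and (5) give $\mathbb E\sum D\ge-10Kn$. $\square$

The cost can be separated into its two phases. Telescoping $\Delta'$ gives
$$\sum_{\text{inner}}\Delta'=\sum_v\ell(x_v)-\sum_{\text{leaves}}\ell(m)+O(n).$$
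For Algorithm 1 the left side has expectation $O(n)$. Together with Theorem 5.4, this shows
$$\mathbb E\sum_{\text{leaves}}\ell(m)=n(\lg n-\mathcal H)+O(n),\qquad\mathbb E\sum_{\text{inner}}m=\alpha n\mathcal H+O(n).\tag{13}$$

**Theorem 5.5 (Linear term).** *Consider Algorithm 1 on inputs in random order.*

1. *There is a constant $\varepsilon>0$ such that, uniformly over all profiles and with $\eta=(u/n)^\varepsilon$,*
$$\frac{\mathbb E\,C}n=\lg n+c(\mathbf q)+\mathbb E\,P(\lg(nW))+O\big(\eta+\mathbb E\,\omega_\eta(\lg(nW))\big).$$
2. *Fix a distribution $\mathbf q$ on $u$ values. There is a countable set $\Theta$ such that, if $\mathbf x/n\to\mathbf q$ and $\lg n\to\theta\notin\Theta$ modulo $1$, then*
$$\mathbb E\,C=n\lg n+\big(c(\mathbf q)+\mathbb E\,P(\theta+\lg W)\big)\,n+o(n).$$
*The same holds for $n$ independent keys with distribution $\mathbf q$.*
3. *For $k=1$ there is a constant $\kappa$ such that* $c(\frac1u,\dots,\frac1u)=(2\ln2-1)\lg u+\kappa+O(u^{-\varepsilon})$.

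The proof is in Appendices B and C. The term with $\omega_\eta$ reflects the jumps of $P$. By (10), its average over the phase $\lg n\bmod1$ is $O(\sqrt\eta)$ for every $\mathbf q$.

For branch misses, let each scanning loop have its own 1-bit, 2-bit saturating, or 2-bit flip-on-consecutive predictor. Suppose the outcomes of a branch are independent with probability $p$, and put $z=p(1-p)$. The steady-state miss rates $f(p)$ of the three predictors are, respectively [MNW15],
$$2z,\qquad \frac z{1-2z},\qquad \frac{2z^2+z}{1-z}.$$

**Theorem 5.6 (Swaps and branch misses).** *On inputs in random order, the expected number of swaps is*
$$\mu\alpha\,n\mathcal H+\tfrac12n(\lg n-\mathcal H)+O(n).$$
*The expected number of branch misses in the two scanning loops is* $\alpha\,\mathbb E[f(U)]\,n\mathcal H+O(n)$.

The proof is in Appendix D.

## 6 Discussion

Table 1 lists the leading terms for common sample sizes. For $\mathcal H=\lg n$, they reduce to the known results for distinct keys [Se77b, MNW15].

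| Pivot | Comparisons | Swaps | Branch misses (1-bit) |
|---|---|---|---|
| no sampling | $n\lg n+0.386\,n\mathcal H$ | $\frac12n\lg n-0.269\,n\mathcal H$ | $0.462\,n\mathcal H$ |
| median of 3 | $n\lg n+0.188\,n\mathcal H$ | $\frac12n\lg n-0.262\,n\mathcal H$ | $0.475\,n\mathcal H$ |
| median of 5 | $n\lg n+0.124\,n\mathcal H$ | $\frac12n\lg n-0.259\,n\mathcal H$ | $0.482\,n\mathcal H$ |

*Table 1: Expected costs up to $O(n)$, with rounded coefficients.*

### 6.1 The Price of Two-Way Partitioning

By (13), mixed subarrays account for $\alpha n\mathcal H$ comparisons. This is the leading term that Wild [Wi18] found for fat-pivot Quicksort with many duplicates. The remaining $n(\lg n-\mathcal H)$ comparisons are spent on subarrays that are already constant, and they cause only $O(n)$ branch misses. Theorem 5.4 shows that no two-way rule avoids this second part.

Some implementations omit line 7 and keep the middle key in the left part. Theorem 5.4 holds for them too. The bound on $g$ in Lemma 5.1 is unchanged, and both parts of a pure subarray still have size at most $m/2$, so it costs $\ell(m)+O(m)$. Our proofs for random order do use line 7.

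### 6.2 Binary Inputs

Let $k=1$, let there be two values, and let the smaller one have share $p$. One fluid step produces a pure part and a mixed part. In the mixed part the share is $p^2$ or $p(2-p)$, depending on the pivot. Hence
$$c(p)=p\Big[1-h\Big(\frac p{1+p}\Big)+\frac{c(p^2)}{1+p}\Big]+(1-p)\Big[1-h\Big(\frac1{2-p}\Big)+\frac{c(p(2-p))}{2-p}\Big].$$
The coefficients of $c$ on the right sum to at most $2/3$. Thus $c$ is the unique bounded solution, and iteration converges to it geometrically.

### 6.3 What Remains Open

When $u$ is proportional to $n$, Theorem 5.5 says no more than Theorem 5.4, and we have not determined the linear term. We know no closed form for $c(\mathbf q)$ or $\kappa$. Samples of size $k>1$ taken at fixed positions are not covered.

## Appendix

## A Partitioning in Random Order

We prove Lemma 5.2. Preservation of randomness is a classical part of Sedgewick's approach [Se77a, Se77b]. We give the argument for our exact algorithm.

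Regard the keys as distinguishable. The ordered sample of keys is then independent of their arrangement. So, given $V$, positions $1,\dots,m-1$ are in random order once the pivot has been moved to the front.

Fix $V$, $J$, $\chi$ and the array at the end of the loop. Call positions $1,\dots,J-\chi$ the left block and positions $J+1,\dots,m-1$ the right block. The swapped positions form two sets of equal size, one in each block. Each set includes all positions of its block that now hold $V$.

Conversely, take any two sets with these properties. Exchange the $s$th position from the left in the first set with the $s$th position from the right in the second, for every $s$. On the resulting input, the loop performs exactly these swaps and ends with the given $J$ and $\chi$.

The number of inputs producing a given output therefore depends only on $J$, $\chi$ and the multisets in the two blocks. Given these, the blocks are independent and in random order. Line 8 merely rotates the left block. This proves the first statement.

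For the second, put $s^*=\min(m-1,\lfloor\lambda m\rfloor)$. The function $s+N(s)$ increases by at least $1$ in each step. By (7),
$$|J-s^*|\le|s^*+N(s^*)-(a+e)|+1.$$
Given $V$, the variable $N(s^*)$ is hypergeometric, with mean $s^*e/m+O(1)$ and variance at most $m$. Also, $s^*(1+e/m)=a+e+O(1)$. The claim follows. $\square$

## B Stability of the Fluid Model

Let $F$ be a function with period $1$ and $|F|\le\sup|P|$. For a real profile $\mathbf y$, define
$$\Phi_F(\mathbf y)=\ell(m)+m\,c(\mathbf y/m)+m\,\mathbb E\,F(\lg(mW)),\qquad\rho(\mathbf y)=\Phi_F(\mathbf y)-G(\mathbf y),$$
where $W$ refers to the tagged chain started at $\mathbf y/m$. Both functions are $0$ at $\mathbf y=0$.

Conditioning on the first fluid step and using (1), we get
$$\Phi_F(\mathbf y)=m+\mathbb E[\Phi_F(\mathbf y^L)+\Phi_F(\mathbf y^R)].\tag{14}$$
This also holds for pure $\mathbf y$, where $\lambda=\frac12$, because $F$ is periodic. Equivalently,
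$$\rho(\mathbf y)=\mathbb E[D+\rho(\mathbf y^L)+\rho(\mathbf y^R)],\qquad D=m-\big(\alpha m-(\alpha-1)e\big)h(\lambda).\tag{15}$$

**Lemma B.1 (Boundedness).** *In a fluid step, $|\mathbb ED|\le K\varphi(\mathbf y)$. Moreover, $|\rho(\mathbf y)|\le Km$.*

*Proof.* The first bound follows from (2), (11) and $\mathbb P(V=v)\le ky_v/m$, as in Lemma 5.3.

For the second, iterate (15) to depth $i$, stopping at pure profiles. There $\rho=mF(\lg m)$, so these contribute $O(m)$ in total. The defects contribute $O(m)$ by (6). By (12), the ratio $|\rho|/m$ is bounded in terms of $u$, and the contribution of the mixed nodes at depth $i$ tends to $0$ as $i\to\infty$. $\square$

**Lemma B.2 (Stability).** *There is a constant $\gamma\in(0,\frac15]$ with the following property. Let $F$ be $\Lambda$-Lipschitz, with $\Lambda\ge1$. Let $\mathbf y$ have size $m$ and $u\ge1$ nonzero entries, and let $\mathbf y'$ vanish wherever $\mathbf y$ does. Then, with $\delta=\|\mathbf y-\mathbf y'\|_1$,*
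$$|\rho(\mathbf y)-\rho(\mathbf y')|\le K\Lambda\lg(2u)\,\big(m^{1-\gamma}\delta^\gamma+\delta\big).$$

*Proof.* If $\delta\ge m$, use Lemma B.1. So we may assume $0<\delta<m$, and in particular $\mathbf y'\ne0$.

*One step.* In this paragraph we allow any value of $d=\delta/m$, since it may exceed $1$ at later nodes. The distributions $\mathbf y/m$ and $\mathbf y'/m'$ have total variation distance at most $d$. We can therefore couple the pivots so that $\mathbb P(V\ne V')\le kd$. By Lemma B.1, this event contributes at most
$$K(m+m')\min(1,kd)=O(md)$$
to the difference of the right sides of (15).

If $V=V'$, then (8) gives $|\lambda-\lambda'|\le3d$. Consequently $|D-D'|=O(m(\sqrt d+d))$, and
$$\|\mathbf y^L-\mathbf y'^L\|_1+\|\mathbf y^R-\mathbf y'^R\|_1\le\delta+2e|\lambda-\lambda'|\le\delta\,(1+6e/m).$$
The children are nonzero and inherit the condition on the supports.

*The coupled chains.* Run the tagged chain $\mathbf Y_i$ from $\mathbf y$. Let $\mathbf Y_i'$ start at $\mathbf y'$ and move to the same side as long as the pivots agree. While they have agreed, put
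$$d_i=\frac{\|\mathbf Y_i-\mathbf Y_i'\|_1}{|\mathbf Y_i|},\qquad\xi_i=\frac{|\rho(\mathbf Y_i)-\rho(\mathbf Y_i')|}{|\mathbf Y_i|}.$$
After a disagreement, put $d_i=\xi_i=0$. Let $z_i=\varphi(\mathbf Y_i)/|\mathbf Y_i|\le1$. Recall that $\mathbb E e\le k\varphi$, and that the tagged chain chooses a child in proportion to its size. The estimates for one step therefore become
$$\xi_i\le K(\sqrt{d_i}+d_i)+\mathbb E[\xi_{i+1}\mid\text{past}],\qquad\mathbb E[d_{i+1}\mid\text{past}]\le d_i\,(1+6kz_i).\tag{16}$$

*Few steps amplify the error.* Put $S_i=\sum_{j<i}z_j$. By (6), there is a constant $K_0$ such that $\mathbb ES_\tau\le K_0$ from every starting profile.

We apply Khas'minskii's argument [Kh59]. Each time the sum first exceeds a multiple of $2K_0+1$, it overshoots by at most $1$. By Markov's inequality, it then exceeds the next multiple before time $\tau$ with conditional probability at most $\frac12$. Hence there is a constant $\gamma_0>0$ such that
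$$\mathbb P(S_\tau>s)\le2\exp(-\gamma_0s)\qquad(s\ge0).$$

*Stopping.* Put $s=\ln(1/d_0)/(12k)$. By (12), we can choose $i^*=O(\lg(2u/d_0))$ with $\mathbb P(\tau>i^*)\le d_0$. Let $\zeta$ be the minimum of $\tau$, $i^*$ and the first $i$ with $S_i>s$.

By (16), the process $d_i\exp(-6kS_i)$ is a supermartingale. As $S_\zeta\le s+1$, we obtain for all $i$
$$\mathbb E\,d_{\min(i,\zeta)}\le d_0\exp(6k(s+1))=O(\sqrt{d_0}).$$

Suppose the pivots have agreed up to time $\zeta$. If $\zeta=\tau$, both profiles are pure. Since $z\mapsto zF(\lg z)$ is $O(\Lambda)$-Lipschitz, we have $\xi_\zeta\le K\Lambda d_\zeta$. If $\zeta<\tau$, Lemma B.1 gives $\xi_\zeta\le K(2+d_\zeta)$. This second case has probability at most $d_0+2d_0^{\gamma_0/(12k)}$.

Summing the first inequality of (16) up to time $\zeta$ and using Jensen's inequality yields
$$\xi_0\le K\Lambda\Big(d_0^{1/4}\lg(2u/d_0)+d_0^{\gamma_0/(12k)}\Big).$$
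The claim follows with $\gamma=\min(\frac15,\gamma_0/(12k))$. $\square$

## C Computation of the Linear Term

We prove Theorem 5.5. Let $F$ be as in Lemma B.2.

**One step of the algorithm.** Consider an inner node of the actual recursion tree, and write $\hat{\mathbf y}^L,\hat{\mathbf y}^R$ for its children. We claim that
$$\big|\mathbb E\big[m+\Phi_F(\hat{\mathbf y}^L)+\Phi_F(\hat{\mathbf y}^R)\,\big|\,\mathbf y\big]-\Phi_F(\mathbf y)\big|\le K\Lambda\,m^{1-\gamma/3}.\tag{17}$$

We compare with (14). Samples with and without replacement can be coupled to agree except with probability $k^2/m$. By Lemma B.1, all values of $\Phi_F$ involved are $O(m\log m)$. The exceptional event thus contributes $O(\log m)$.

If the pivots agree, each actual child differs from its fluid counterpart only in coordinate $V$, where the fluid child is positive. The difference $\delta$ is at most $m$ and has expectation $O(\sqrt m)$ by Lemma 5.2. It changes $G$ by $O((\delta+1)\log m)$. By Lemma B.2, it changes $\rho$ by $O(\Lambda m^{1-\gamma}\delta^\gamma\log m)$. Jensen's inequality gives (17).

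**Part 1.** For $0<\eta\le1$, put $\Lambda=(2\sup|P|+1)/\eta$ and
$$P^+(\theta)=\sup_{\theta'}\big(P(\theta')-\Lambda|\theta'-\theta|\big),\qquad P^-(\theta)=\inf_{\theta'}\big(P(\theta')+\Lambda|\theta'-\theta|\big).$$
These functions are periodic, $\Lambda$-Lipschitz and bounded by $\sup|P|$. They satisfy
$$P-\omega_\eta\le P^-\le P\le P^+\le P+\omega_\eta.$$

By (9), the cost of a leaf lies between $\Phi_{P^-}(\mathbf y)$ and $\Phi_{P^+}(\mathbf y)$, up to an error $O(\Lambda+\lg(m+1))$. We charge this error to the parent, where it is $O(\Lambda m^{1-\gamma/3})$. If the root is a leaf, the error is $O(\Lambda n^{1-\gamma/3})$.

Now telescope (17) over the tree, and apply (6) with $\beta=\gamma/3$. This gives
$$\Phi_{P^-}(\mathbf x)-\frac{Kn}\eta\Big(\frac un\Big)^{\gamma/3}\;\le\;\mathbb E\,C\;\le\;\Phi_{P^+}(\mathbf x)+\frac{Kn}\eta\Big(\frac un\Big)^{\gamma/3}.\tag{18}$$
Since $|\Phi_{P^\pm}(\mathbf x)-\Phi_P(\mathbf x)|\le n\,\mathbb E\,\omega_\eta(\lg(nW))$, Part 1 follows with $\varepsilon=\gamma/6$.

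**Part 2.** For fixed $\mathbf q$, the variable $W$ takes countably many values. Let $\Theta$ consist of those $\theta$ for which $\theta+\lg W$ is a discontinuity of $P$ with positive probability. This set is countable.

Fix $\eta$. Lemma B.2 and the continuity of the entropy give $\Phi_{P^\pm}(\mathbf x)=\Phi_{P^\pm}(n\mathbf q)+o(n)$. By (18), all limit points of $\mathbb E\,C/n-\lg n$ lie between the two numbers
$$c(\mathbf q)+\mathbb E\,P^\pm(\theta+\lg W).$$
For $\theta\notin\Theta$, both tend to $c(\mathbf q)+\mathbb E\,P(\theta+\lg W)$ as $\eta\to0$, by dominated convergence.

Independent keys are in random order given their profile, and $\mathbf x/n\to\mathbf q$ almost surely. By Theorem 5.4, the quantity $\mathbb E[C\mid\mathbf x]/n-\lg n$ is bounded for fixed $u$. Dominated convergence applies again.

**Part 3.** Take $F=0$, and let $\rho_u$ be the value of $\rho$ at the profile consisting of $u$ ones, with $\rho_0=0$. Then
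$$\rho_u/u=c(\tfrac1u,\dots,\tfrac1u)-(\alpha-1)\lg u.$$
For $k=1$, the pivot is uniform on $\{1,\dots,u\}$. The fluid children are within distance $1$ of the profiles with $V-1$ and $u-V$ ones. By (15) and Lemmas B.1 and B.2,
$$\rho_u=b_u+\frac2u\sum_{j<u}\rho_j,\qquad b_u=O(u^{1-\gamma/2}).$$
This is the classic Quicksort recurrence, whose solution is
$$\rho_u=b_u+2(u+1)\sum_{j=1}^{u-1}\frac{b_j}{(j+1)(j+2)}.$$
The series converges, and therefore $\rho_u/u=\kappa+O(u^{-\gamma/2})$. $\square$

## D Swaps and Branch Misses

We prove Theorem 5.6. Every step on a pure subarray of size $m$ makes $m/2+O(1)$ swaps. All its scanning comparisons have the same outcome, so it causes $O(1)$ misses. A leaf thus contributes $\ell(m)/2+O(m)$ swaps and $O(m)$ misses.

Now consider an inner node, condition on $V$, and let $s^*$ be as in Appendix A.

**Swaps.** Up to $O(1)$, the number of swaps equals the number of keys $\ge V$ originally at positions $1,\dots,J$. Replacing $J$ by $s^*$ changes the expectation by $O(\sqrt m)$. The expected number of swaps is therefore
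$$\lambda(b+e)+O(\sqrt m)=m\cdot\frac am\Big(1-\frac am\Big)+O(e+\sqrt m).$$

**Branch misses.** Apart from $O(1)$ reads, the left scan reads the original keys at positions $1,\dots,J$, and the right scan reads the others. We again replace $J$ by $s^*$ at expected cost $O(\sqrt m)$.

Three equal consecutive outcomes determine the state of each of the three predictors. Consider a window of $B=\lceil\lg^2m\rceil$ consecutive outcomes. If they are independent and identically distributed, the first $B-1$ contain such a triple except with probability $O((3/4)^{B/3})$. The actual keys in the window are within total variation distance $O(B^2/m)$ of independent draws.

After the first $B$ positions, the miss probability in the left scan is hence
$$f\Big(\frac a{m-1}\Big)+O\Big(\frac{B^2}m+(3/4)^{B/3}\Big).$$
The same holds for the right scan, with $b$ in place of $a$. The function $f$ is Lipschitz and satisfies $f(p)=f(1-p)$. So the step causes $m\,f(a/m)+O(e+\sqrt m)$ misses in expectation.

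**Summation.** By (4), we have $\mathbb E|a/m-U|=O(\varphi/m)$ and $\mathbb Ee=O(\varphi)$. An inner node therefore contributes $\mu m+O(\varphi)$ swaps and $\mathbb E[f(U)]\,m+O(\varphi)$ misses in expectation. Summing with (6) and (13) proves the theorem. $\square$
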